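\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Sp{\mathbb{S}}
\def\e{\varepsilon}
\def\d{\delta}
\def\D{\nabla}
\def\vi{\varphi}
\def\dist{\mathop{\rm dist}\nolimits}
\def\proof{\noindent{\bf Proof\hspace{2mm}}}
\def\qed{{\hfill{\em q.e.d.}\par\medskip}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Positive solutions for critical and nearly critical scalar field equations in arbitrary exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\sc Abstract} -
We study the Dirichlet problem for $-\Delta u+a(x)u=u^{p-1}$ in a smooth exterior domain of $\R^N$, $N\ge3$. The potential is bounded, bounded below by a positive constant, and has a limit $a_\infty$ at infinity. Nothing is required of the size or shape of the hole, nor of the sign or decay rate of $a-a_\infty$. For the critical exponent $p=2^*$ we find a positive solution, and infinitely many if $N\ge4$. Existence persists for all $p$ near $2^*$, supercritical values included, and for $N\ge4$ the number of solutions tends to infinity as $p\to2^*$. For $N\ge4$ and the nonlinearity $u^{p-1}+\e u^{2^*-1}$ we obtain arbitrarily many positive solutions when $\e$ is large, and for every $\e>0$ when $p<2^*$ is close to $2^*$.
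}

\section{Introduction and main results}

We consider the problem
$$
(P_p)\qquad -\Delta u+a(x)u=u^{p-1},\quad u>0\ \mbox{ in }\Omega,\qquad u\in H^1_0(\Omega)\cap L^\infty(\Omega),
$$
with $p$ equal or close to $2^*=\frac{2N}{N-2}$, and its double power version
$$
(Q_\e)\qquad -\Delta u+a(x)u=u^{p-1}+\e u^{2^*-1},\quad u>0\ \mbox{ in }\Omega,\qquad u\in H^1_0(\Omega).
$$
Throughout, $N\ge3$ and $\Omega$ is an {\em exterior domain}: it is connected, and its complement is the closure of a nonempty bounded open set with smooth boundary. The only hypothesis on the potential is
\begin{equation}\label{Ha}
a\in L^\infty(\R^N),\qquad a\ge a_0>0,\qquad \lim_{|x|\to\infty}a(x)=a_\infty .
\end{equation}

For $2<p<2^*$ the subject goes back to Benci and Cerami \cite{BC}, who described the loss of compactness at infinity and solved the autonomous problem when the hole is small. Bahri and Lions \cite{BL} reached every exterior domain, under an exponential decay condition on the coefficients (see also \cite{BLi}). Lancelotti and Molle \cite{LM}, improving on \cite{AF}, extended this to $(Q_\e)$ for small $\e$, assuming
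\begin{equation}\label{Hdec}
a\ge a_\infty,\qquad \int_{\R^N}(a-a_\infty)|x|^{N-1}e^{2\sqrt{a_\infty}|x|}dx<\infty .
\end{equation}
All these proofs are built on translates of the ground state of a limit equation in $\R^N$. Two translates attract each other exponentially weakly, which explains conditions like \eqref{Hdec}.

For $p\ge2^*$ the limit equation has no positive solution of finite energy, so the hole alone must produce the solution. The results known to us in exterior domains require symmetry (see \cite{BCNW}) or, in the critical case, smallness of the hole and of the potential in the spirit of \cite{BC90} (see \cite{JLM} and its references). The topological argument of Bahri and Coron \cite{BaC} needs no smallness, but the term $a(x)u$ works against it. Indeed, for $N\ge5$ a bubble of scale $\d$ pays $\d^2$ to the potential, while two bubbles at a fixed distance gain only $\d^{N-2}$. On closed manifolds this question was raised by Bahri and Brezis \cite{BB} and has recently been treated by Chen and Ma \cite{CM}. For bounded domains we mention \cite{P}, the results of \cite{RRY} in hyperbolic space with $3\le N\le5$, and the multiplicity theorem of \cite{Neu} for the Neumann problem.

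Our first result settles the critical case.

\begin{teo}\label{T1}
Let $\Omega$ be any exterior domain and let $a$ satisfy \eqref{Ha}. Then $(P_{2^*})$ has a solution. If $N\ge4$, it has infinitely many solutions, with pairwise distinct energies.
\end{teo}

These solutions are bound states, since the infimum of the Sobolev quotient is not attained. The second result crosses the critical exponent.

\begin{teo}\label{T2}
Under the same hypotheses there exists $\sigma_1>0$ such that $(P_p)$ has a solution whenever $|p-2^*|<\sigma_1$. If $N\ge4$, for every $n$ there exists $\sigma_n>0$ such that $(P_p)$ has at least $n$ solutions whenever $|p-2^*|<\sigma_n$.
\end{teo}

Thus, just below $2^*$, the Bahri--Lions theorem needs no decay rate, and just above $2^*$ every exterior domain carries a solution. For the problem of \cite{LM} we obtain the following.

\begin{teo}\label{T3}
Under the same hypotheses, let $N\ge4$, $2<p<2^*$ and $n\ge1$. Then $(Q_\e)$ has at least $n$ solutions for all sufficiently large $\e$. Moreover, there exists $p_n<2^*$ such that, if $p>p_n$, it has at least $n$ solutions for every $\e>0$.
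\end{teo}

\begin{rem}{\em
The thresholds above depend on $\Omega$ and $a$. We do not decide whether the decay condition can be dropped for every subcritical $p$, and we do not treat $(Q_\e)$ for $N=3$.
}\end{rem}

For $N\ge4$ we place $k$ bubbles on a circle which sweeps a sphere around the hole. At scale $1/k$ two of them must overlap, while the total cost of the potential is still $o(1)$. A linking argument then gives a level slightly, but strictly, above $k$ times the energy of a bubble. Concentration alone cannot account for such a level.

This scheme has close precedents. Circles of peaks linked with configurations indexed by binary trees appear in the work of Zhang \cite{Z} on the subcritical equation in $\R^N$, where the trees are credited to Karasev and Volovikov. Reading levels modulo the energy of one peak is due to Devillanova and Solimini \cite{DS12}. The lower bound needed here, Proposition \ref{Plow}, must be uniform up to $\partial\Omega$ and up to infinity; we prove it by duality, without expanding around bubbles. For $N=3$ we adapt the induction of \cite{BaC,BL}. The passage to $p\ne2^*$ uses a truncation which keeps a strict sign in the Pohozaev identity. We apply that identity on well chosen annuli, an idea taken from \cite{DS02}.

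Section 2 contains the compactness analysis, the a priori bound and the test functions. Section 3 proves the three theorems for $N\ge4$, and Section 4 proves the first two for $N=3$.

\section{Notations and preliminary results}

After a translation, $B_{r_0}(0)\subset\R^N\setminus\Omega\subset B_{R-1}(0)$ for some $r_0>0$ and $R\ge2$. We use the following notation.

{\small
\begin{itemize}
\item $H=H^1_0(\Omega)$, with $\|u\|^2=\int(|\D u|^2+au^2)$. Its elements are extended by zero, and $|\cdot|_q$ is the norm of $L^q(\R^N)$.
\item $S$ is the best Sobolev constant and $m_0=S^{N/2}/N$. The bubbles $U_\d(x)=[N(N-2)\d^2]^{\frac{N-2}4}(\d^2+|x|^2)^{-\frac{N-2}2}$ satisfy $|\D U_\d|_2^2=|U_\d|_{2^*}^{2^*}=S^{N/2}$.
\item $\Sp$ is the unit sphere, $\hat x=x/|x|$, and $[y]$ is the Dirac mass at $y\in\Sp$. Measures on $\Sp$ carry the norm dual to the Lipschitz norm.
\item $c,C$ are positive constants that may change from line to line.
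\end{itemize}
}

Fix $\theta\in(2,2^*)$. We call $f\in C^1(\R)$ {\em admissible} if $f=0$ on $(-\infty,0]$ and, for $s>0$, the ratio $f(s)/s^{\theta-1}$ is positive and nondecreasing and $f'(s)\le C(1+s^{2^*-2})$. We put $F(s)=\int_0^sf$ and
$$
E_f(u)=\frac12\|u\|^2-\int F(u).
$$
For $f_0(s)=(s^+)^{2^*-1}$ we write $E=E_{f_0}$. By standard regularity and the maximum principle, nonzero critical points of $E_f$ are positive and bounded, vanish at infinity, and lie in $W^{2,r}_{\rm loc}(\overline\Omega)$ for all finite $r$. We say that $f$ is {\em $\eta$-close} if it is admissible and
$$
|f(s)-f_0(s)|\le\eta(s+s^{2^*-1})\qquad\forall s\ge0 .
$$
In this case $E_f-E$ and $E_f'-E'$ are $O(\eta)$ on bounded sets.

For small $\sigma\ne0$ let $M_\sigma=e^{1/\sqrt{|\sigma|}}$ and
$$
\ell_\sigma(s)=\begin{cases}s^\sigma&0<s\le M_\sigma,\\
\exp\Big(\frac{\sigma}{|\sigma|}\big(2\sqrt{|\sigma|}-\frac1{\log s}\big)\Big)&s\ge M_\sigma .\end{cases}
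$$
This function is $C^1$, its derivative has the sign of $\sigma$, and
\begin{equation}\label{drift}
s|\ell_\sigma'(s)|/\ell_\sigma(s)=\min\{|\sigma|,(\log s)^{-2}\}\qquad\forall s>1 .
\end{equation}
For $\mu\in[0,1]$ set $f_{\sigma,\mu}=(1-\mu+\mu\ell_\sigma)f_0$. Given $\eta>0$, all these functions are $\eta$-close once $|\sigma|$ is small.

We shall also need the family
$$
f_\sigma=f_{\sigma,1}\quad(\sigma>0),\qquad f_\sigma(s)=(s^+)^{2^*+\sigma-1}\quad(\sigma\le0).
$$
For $\sigma\ge0$ put $L_\sigma=e^{2\sqrt\sigma}$, $m_\sigma=L_\sigma^{(2-N)/2}m_0$ and $A_\sigma=Nm_\sigma/2^*$. For $\sigma<0$ let $w$ be the positive radial $H^1$ solution of $-\Delta w+a_\infty w=f_\sigma(w)$ in $\R^N$, which is the only positive one up to translations \cite{K}. Let $m_\sigma$ be its energy and $A_\sigma=\int F_\sigma(w)$. We have $m_\sigma\to m_0$ as $\sigma\to0$. For $\sigma<0$ this holds because the subcritical Sobolev constants tend to $S$, as one sees by testing in one direction and by H\"older's inequality in the other.

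When working with $f_\sigma$, we record the angular distribution of $u$ by the measure
$$
\nu_u(V)=A_\sigma^{-1}\int_{\{\hat x\in V\}}F_\sigma(u)\,dx,\qquad V\subset\Sp .
$$

The next lemma follows in the usual way from $f(s)s\ge\theta F(s)$ and the Brezis--Lieb lemma (see \cite[Chapter 8]{W}).

\begin{lemma}\label{Lsplit}
Let $f$ be admissible and let $\{u_n\}$ be a $(PS)_c$-sequence for $E_f$. Then $(\frac12-\frac1\theta)\limsup\|u_n\|^2\le c$. Along a subsequence $u_n$ converges weakly to a critical point $\bar u$, and $\{u_n-\bar u\}$ is a $(PS)$-sequence at the level $c-E_f(\bar u)\ge0$.
\end{lemma}

\begin{prop}\label{PPS}
Let $|\sigma|$ be small and let $\{u_n\}$ be a weakly null $(PS)_c$-sequence for $E_{f_\sigma}$. Then $c=jm_\sigma$ for an integer $j\ge0$ and, along a subsequence, $\nu_{u_n}\to[y_1]+\dots+[y_j]$ for some $y_i\in\Sp$.
\end{prop}

\proof
Note that $(a-a_\infty)u_n\to0$ in $L^2$. If $\sigma<0$, the splitting theorem of \cite{BC,BL} gives $u_n=\sum_{i=1}^jw(\cdot-x^i_n)+o(1)$ in $H^1$, with centers that diverge and move apart. The claim follows.

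Let $\sigma\ge0$. We use the profile decomposition of \cite{So,G}. Along a subsequence, $u_n$ is a sum of asymptotically orthogonal rescalings of profiles $V^i$, with $\sum|\D V^i|_2^2<\infty$, plus a remainder that vanishes in $L^{2^*}$. Each profile $V\ne0$ is the weak limit of a sequence $\d_n^{(N-2)/2}u_n(x_n+\d_n\cdot)$.

The $L^2$ bound on $u_n$ excludes $\d_n\to\infty$. If $\d_n$ has a positive limit, we may take $\d_n=1$. Then $|x_n|\to\infty$, and $V\in H^1(\R^N)$ solves $-\Delta V+a_\infty V=f_\sigma(V)$. Now, for $f=\ell f_0$, an integration by parts gives
\begin{equation}\label{Q}
Q(s):=\frac{N-2}2f(s)s-NF(s)=\frac{N-2}2\int_0^st^{2^*}\ell'(t)\,dt .
\end{equation}
So the Pohozaev identity reads $a_\infty|V|_2^2=-\int Q(V)\le0$, which is impossible.

Hence $\d_n\to0$ and $\dist(x_n,\Omega)\to0$. The profile solves $-\Delta V=L_\sigma f_0(V)$, either in $\R^N$ or in a half-space with zero boundary values. The second case is excluded by \cite{EL}. In the first, $V$ is $L_\sigma^{(2-N)/4}$ times a translated bubble \cite{CGS}. In particular the number $j$ of profiles is finite. If $V^i_n$ denote the rescaled profiles, then both $2^*F_\sigma(u_n)$ and $f_\sigma(u_n)u_n$ equal $L_\sigma\sum_i(V^i_n)^{2^*}+o(1)$ in $L^1$. Since $c=\lim\int(\frac12f_\sigma(u_n)u_n-F_\sigma(u_n))$ and the centers stay away from the origin, both assertions follow.
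\qed

\begin{cor}\label{CPS}
Given $\Lambda,\tau>0$, there exists $\eta>0$ with this property: if $f$ is $\eta$-close and $E_f$ has a weakly null $(PS)_c$-sequence with $c\le\Lambda$, then $\dist(c,m_0\Z)<\tau$.
\end{cor}

\proof
Otherwise take counterexamples with $\eta\to0$. They are uniformly bounded, by Lemma \ref{Lsplit}. A diagonal choice, as in \cite[Proposition 4.3]{LM}, gives a weakly null $(PS)$-sequence for $E$ at a level outside $m_0\Z$. This contradicts Proposition \ref{PPS}.
\qed

Solutions of bounded energy do not reach the height of the truncation.

\begin{prop}\label{Pbound}
Given $\Lambda,\mu_0>0$, the following holds for all small $\sigma\ne0$ and all $\mu\in[\mu_0,1]$: every critical point $u$ of $E_{f_{\sigma,\mu}}$ with $\|u\|\le\Lambda$ satisfies $u\le M_\sigma$.
\end{prop}

\proof
Write $f=f_{\sigma,\mu}$. Suppose that $h=u(x_0)=\max u>M_\sigma$, and put $\d=h^{-2/(N-2)}$. The constants below do not depend on $\sigma$, $\mu$ or $u$.

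We first find an annulus with very little energy. Let $e(s,t)$ be the integral of $u^{2^*}$ over $\{s<|x-x_0|<t\}$. Let $\zeta$ be a standard cut-off, equal to $1$ on this set and vanishing outside $\{s/2<|x-x_0|<2t\}$. For small $\sigma$ we have $-\Delta u\le2u^{2^*-1}$. Test this with $\zeta^2u$ and use the H\"older and Sobolev inequalities. There is $e_0=e_0(N)>0$ such that $e(s/2,2t)\le e_0$ implies
\begin{equation}\label{cacc}
S\,e(s,t)^{2/2^*}\le|\D(\zeta u)|_2^2\le C\big(e(s/2,2t)-e(s,t)\big)^{2/2^*}.
\end{equation}
In particular $e(s,t)\le\lambda\,e(s/2,2t)$, with $\lambda=\lambda(N)<1$.

Fix an integer $n_0$, depending only on $N$ and $\Lambda$, with $\int u^{2^*}\le n_0e_0$. Divide $[\d,\d^{1/2}]$ into $n_0$ intervals of equal logarithmic length. On one of them $e\le e_0$; let $\rho$ be its geometric midpoint. Iterating the last inequality about $c\log(1/\d)$ times, and using \eqref{cacc} once more, we get
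\begin{equation}\label{neck}
\int_{\{\rho<|x-x_0|<2\rho\}}\big(|\D u|^2+\rho^{-2}u^2+u^{2^*}\big)\le C\d^c .
\end{equation}

Let ${\bf n}$ be the outer normal of $\Omega$. If $B_{2\rho}(x_0)$ contains a point $x'\in\partial\Omega$, put $\bar x=x'-\frac\sigma{|\sigma|}\rho\,{\bf n}(x')$. Otherwise put $\bar x=x_0$. As $\rho$ is small, $(x-\bar x)\cdot{\bf n}(x)$ has the sign of $\sigma$ on $\partial\Omega\cap B_{2\rho}(x_0)$. Now let $\zeta$ be a cut-off between $B_\rho(x_0)$ and $B_{2\rho}(x_0)$, and let $v=(x-\bar x)\cdot\D u+\frac{N-2}2u$. Multiplying the equation by $\zeta v$ and using \eqref{neck}, we find
$$
\int\zeta\,Q(u)+\frac12\int_{\partial\Omega}\zeta|\D u|^2(x-\bar x)\cdot{\bf n}=\int\zeta auv+O(\d^c).
$$
The integral on the right is $O(\rho^2)=O(\d)$, by H\"older's inequality. By \eqref{Q}, both integrands on the left have the sign of $\sigma$. Hence $\int_{B_\rho(x_0)}|Q(u)|\le C\d^c$.

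On the other hand, $u(x_0+\d\,\cdot)/h$ has a bounded Laplacian in the rescaled domain. Gradient estimates up to the boundary give $u\ge h/2$ on $B_{c\d}(x_0)$. Since $|\sigma|>(\log h)^{-2}$, \eqref{drift} and \eqref{Q} yield $|Q(u)|\ge c\,h^{2^*}(\log h)^{-2}$ on this ball. Therefore $(\log h)^{-2}\le Ch^{-c}$. This bounds $h$, contrary to $h>M_\sigma$ for small $\sigma$.
\qed

We superpose nonnegative functions through the classical operation $u\oplus v=\sqrt{u^2+v^2}$. It is associative, commutative and continuous in $H$. For admissible $f$,
\begin{equation}\label{sum}
\begin{split}
E_f(u\oplus v)=E_f(u)+E_f(v)&-\frac12\int_{\{u+v>0\}}\frac{|u\D v-v\D u|^2}{u^2+v^2}\\
&-\int\big(F(u\oplus v)-F(u)-F(v)\big).
\end{split}
\end{equation}
Both integrands are nonnegative, because $s\mapsto F(\sqrt s)$ is convex.

Let $\rho=\d^{1/4}$ if $N\ge4$, and $\rho=1$ if $N=3$. For $y\in\Sp$ and small $\d$ put
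$$
\vi_{y,\d}=c_\d\big(U_\d(\cdot-Ry)-U_\d(\rho e_1)\big)^+\in H,
$$
where $c_\d$ is chosen so that $\int\vi_{y,\d}^{2^*}=S^{N/2}$. Set $b_\d=\d^{3/2}$ if $N\ge4$, and $b_\d=\d$ if $N=3$.

\begin{lemma}\label{Ltest}
There are $C,\kappa,\d_0>0$ such that, for $\d<\d_0$ and $t,t'\ge0$:
\begin{itemize}
\item[$a)$] $E(t\vi_{y,\d})\le m_0+Cb_\d$, even if $a$ is replaced by $|a|_\infty$;
\item[$b)$] $E(t\vi_{y,\d})\le m_0-2\kappa$ if $t\notin(\frac12,2)$;
\item[$c)$] $E(t\vi_{y,\d}\oplus t'\vi_{y',\d})\le2m_0-\kappa$ if $|y-y'|\le2\pi\d$.
\end{itemize}
\end{lemma}

\proof
By convexity, the truncation lowers $\int U_\d^{2^*}$ by at most $2^*U_\d(\rho e_1)\int U_\d^{2^*-1}\le C(\d/\rho)^{N-2}\le Cb_\d$. Also $\int_{B_\rho(0)}U_\d^2\le Cb_\d$. So
$$
E(t\vi_{y,\d})\le S^{N/2}\big(t^2/2-t^{2^*}/2^*\big)+Ct^2b_\d ,
$$
which gives $a)$ and $b)$. In $c)$ we may then assume $t,t'\in[\frac12,2]$. Both functions exceed $c\,\d^{(2-N)/2}$ on $B_\d(Ry)$, so the last integral in \eqref{sum} is bounded below by a positive constant.
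\qed

\section{Existence of many bound state solutions for $N\ge4$}

In this section $N\ge4$, and $\nu_u$ is the measure associated with $f_0$. Given $k$ distinct points $\omega=(\omega_1,\dots,\omega_k)$ of $\Sp$, let $V_i$ be the set of points of $\Sp$ closer to $\omega_i$ than to the others. We define
$$
M_i(u,\omega)=\nu_u(V_i),\qquad \beta_i(u,\omega)=\int_{V_i}\big(z-(z\cdot\omega_i)\omega_i\big)\,d\nu_u(z)\in T_{\omega_i}\Sp,
$$
$$
D(u,\omega)=\int_\Sp\min_i|z-\omega_i|\,d\nu_u(z).
$$
These local masses, local barycenters and total spread are continuous in $(u,\omega)$.

\subsection{Energy estimates}

\begin{prop}\label{Plow}
Let $X$ be a compact set of $k$-tuples of distinct points of $\Sp$, $k\ge2$. Let ${\cal S}_\tau$ be the set of $u\in H$ such that, for some $\omega\in X$,
$$
M_i(u,\omega)=1,\quad \beta_i(u,\omega)=0\quad(1\le i\le k),\qquad D(u,\omega)=\tau .
$$
Then $\inf_{{\cal S}_\tau}E>km_0$ for every sufficiently small $\tau>0$.
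\end{prop}

\proof
Put $v=S^{(2-N)/4}u^+$, and call {\em mass} the integral of $v^{2^*}$. Throughout the proof the cone over each $V_i$ has mass $1$. We must show that $\inf\|v\|^2>kS$. Fix $\vartheta>0$ with $|\omega_i-\omega_j|\ge8\vartheta$ on $X$ for $i\ne j$, and let ${\cal C}_i(s)=\{x:|\hat x-\omega_i|<s\}$.

\medskip\noindent\underline{Step 1}.
{\em Let $0<s\le2\vartheta$. Suppose that along a sequence $(v_n,\omega^n)$ we have $\|v_n\|^2\le kS+o(1)$, and that the mass outside $\bigcup_i{\cal C}_i(s)$ tends to $0$. Then, along a subsequence, there are $x^n_i\in\Omega\cap{\cal C}_i(s)$ such that the mass outside $\bigcup_iB_r(x^n_i)$ tends to $0$ for every $r>0$.}

Take $0$-homogeneous cut-offs with $\chi_0^2+\dots+\chi_k^2=1$ and $|\D\chi_i|\le C/|x|$, such that for $i\ge1$ we have $\chi_i=1$ on ${\cal C}_i(s)$ and $\chi_i=0$ outside ${\cal C}_i(2s)$. Then
$$
\sum_{i=0}^k\|\chi_iv_n\|^2=\|v_n\|^2+\sum_{i=0}^k\int|\D\chi_i|^2v_n^2\le kS+o(1).
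$$
Indeed, the last integrals are $o(1)$ on $\Omega\cap B_L(0)$, by H\"older's inequality, and $O(L^{-2})$ outside $B_L(0)$. For $i\ge1$ we have $|\chi_iv_n|_{2^*}\to1$. So $\chi_iv_n$ is a minimizing sequence for $S$, and $|\chi_iv_n|_2\to0$. By \cite{L}, it converges in $L^{2^*}$ after translations and dilations. The scales tend to $0$, since otherwise the rescaled functions would tend to $0$ in $L^2$. Moving the centers by $o(1)$ proves the claim.

\medskip\noindent\underline{Step 2}.
{\em There are $r,\lambda>0$ with the following property. If $x_i\in\Omega\cap{\cal C}_i(\vartheta)$ and the mass outside $\bigcup_iB_r(x_i)$ is at most $\lambda$, then}
\begin{equation}\label{key}
\|v\|^2\ge kS+\frac S2\int_{\R^N\setminus\bigcup_i{\cal C}_i(2\vartheta)}v^{2^*}.
\end{equation}

Let $G$ and $G_0$ be the fundamental solutions of $-\Delta+a_0$ and $-\Delta$ in $\R^N$, and let $K=G_0-G=a_0\,G_0*G$. Since $N\ge4$, we have $\int G_0G=\infty$. By Fatou's lemma, $K(z)\to\infty$ as $z\to0$. For all small $r$ the balls $B_{2r}(x_i)$ lie in ${\cal C}_i(2\vartheta)$, and their mutual distances are at least $d=2r_0\vartheta$. We fix such an $r$ with $K\ge2kG(de_1)$ on $B_{4r}(0)$.

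Let $q=\frac{2N}{N+2}$, $g=v^{2^*-1}$ and $W=G*g$. Note that $g^q=v^{2^*}$. Expanding $\int(|\D(v-SW)|^2+a_0(v-SW)^2)\ge0$, we get
\begin{equation}\label{dual}
\|v\|^2\ge2kS-S^2\int Wg .
\end{equation}
Take a cut-off $\zeta$ that vanishes on the balls $B_r(x_i)$ and equals $1$ outside the balls $B_{2r}(x_i)$. Put $g_0=\zeta^{2^*}g$, and let $g_i$ be the restriction of $g-g_0$ to $B_{2r}(x_i)$. Set
$$
{\cal A}=\int\zeta^{2^*}g^q\le\lambda<1,\qquad {\cal K}=\sum_{i=1}^k\int(K*g_i)g_i .
$$
The dual Sobolev inequality and $|g_i|_q\le1$ give $\int(G_0*g_i)g_i\le S^{-1}|g_i|_q^2\le S^{-1}|g_i|_q^q$. Moreover $\sum_{i\ge1}|g_i|^q_q\le k-{\cal A}$. The terms $\int(G*g_i)g_j$ with $1\le i\ne j\le k$ add up to at most $kG(de_1)\sum_i|g_i|_1^2\le{\cal K}/2$. Hence
\begin{equation}\label{main}
\int Wg\le\frac{k-{\cal A}}S-\frac{{\cal K}}2+2\int Wg_0 .
\end{equation}

It remains to absorb the last term. By H\"older's inequality,
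$$
\int Wg_0\le|\zeta W|_{2^*}{\cal A}^{1/q},\qquad|\zeta g|_q\le\lambda^{2/N}{\cal A}^{1/2^*}.
$$
Testing $-\Delta W+a_0W=g$ with $\zeta^2W$ gives $|\zeta W|_{2^*}\le C(|\zeta g|_q+|W|_2)$, where $C$ depends on $r$ but not on $\lambda$. The Fourier multiplier of $K$ is $a_0|\xi|^{-2}(|\xi|^2+a_0)^{-1}\ge a_0(|\xi|^2+a_0)^{-2}$. Thus $a_0\sum_{i\ge1}|G*g_i|_2^2\le{\cal K}$. Also $|G*g_0|_2\le C|g_0|_q\le C{\cal A}^{1/q}$. So $|W|_2^2\le C({\cal A}+{\cal K})$. Since $\frac1q=\frac12+\frac1N=1-\frac1{2^*}$, we conclude that
$$
\int Wg_0\le C\lambda^{1/N}({\cal A}+{\cal K}).
$$
For small $\lambda$, \eqref{main} becomes $\int Wg\le(k-{\cal A}/2)/S$, and \eqref{dual} gives \eqref{key}.

\medskip\noindent\underline{Step 3}.
The mass outside $\bigcup_i{\cal C}_i(\vartheta)$ is at most $D/\vartheta$. By Step 1, there is then $\tau_0>0$ such that Step 2 applies whenever $D\le\tau_0$ and $\|v\|^2\le kS+\tau_0$. Fix $\tau\in(0,\tau_0)$ and suppose that $\|v_n\|^2\le kS+o(1)$ along a sequence in ${\cal S}_\tau$. By \eqref{key} we can use Step 1 with $s=2\vartheta$. So, along a subsequence, $\omega^n\to\omega$ and $\nu_{u_n}\to\sum_i[z_i]$, with $|z_i-\omega_i|\le2\vartheta\le\frac12$. The conditions $\beta_i=0$ force $z_i=\omega_i$. Then $D\to0$, contrary to $D=\tau$.
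\qed

\subsection{The linking argument}

\begin{prop}\label{Plink}
There is $C_0>0$ with the following property. For every sufficiently large power $k$ of $2$ there exist $\gamma_k,\eta_k>0$ such that, if $f$ is $\eta_k$-close, then $E_f$ has a $(PS)_c$-sequence with
$$
\gamma_k\le c-km_0\le C_0k^{-1/2}.
$$
\end{prop}

\proof
\underline{Two families of configurations}. Let $\Pi$ be the projection onto the coordinates $2,\dots,N-1$. Let $Y$ be the set of $k$-tuples of distinct points of $\Sp$ having the same image under $\Pi$. The points of such a tuple lie on a circle of radius at most $1$, and $Y$ is a manifold of dimension $k+N-2$.

Write $k=2^h$ and label $k$ points by the words $i\in\{\pm1\}^h$, the leaves of a binary tree. To each of the $k-1$ words $b$ of length less than $h$ attach a unit vector $v_b\in\R^{N-1}$. Define
$$
z_i=\sum_{l=1}^h4^{-l}\,i_l\,v_{i_1\dots i_{l-1}},\qquad \omega_i=\big(z_i,\sqrt{1-|z_i|^2}\big)\in\Sp .
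$$
The $\omega_i$ are distinct. Moreover, $v_b$ is a fixed multiple of the difference between the means of the $z_i$ over the two branches issuing from $b$. So these tuples form a compact manifold $X\cong(S^{N-2})^{k-1}$. The automorphism group $\Gamma$ of the tree has order $2^{k-1}$ and acts freely on $X$ by permuting the points.

We have $\dim X+\dim Y=(N-1)k=\dim\Sp^k$. A tuple of $X$ lies in $Y$ exactly when $\Pi v_b=0$, that is $v_b=\pm e_1$, for all $b$. Hence $X\cap Y$ has $2^{k-1}$ elements and is a single $\Gamma$-orbit. The intersection is transversal: a common tangent vector satisfies $\dot v_b\perp e_1$ and $\Pi\dot v_b=0$ for all $b$, so it is zero.

\medskip\noindent\underline{The test family}. Let $P$ be the quotient of $Y\times(0,\infty)^k\times(0,\d_0)$ by the free action of all permutations. On this manifold define
$$
\psi(y,t,\d)=t_1\vi_{y_1,\d}\oplus\dots\oplus t_k\vi_{y_k,\d}.
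$$
For a small $\d_*>0$, to be chosen, consider the compact set
$$
{\cal P}=\{(y,t,\d)\in P:\ \d\ge\d_*,\ \ t\in[\tfrac12,2]^k,\ \ |y_i-y_j|\ge2\pi\d\ \mbox{ for }i\ne j\}.
$$
Since the $y_i$ lie on a circle, $\d\le1/k$ on ${\cal P}$. By \eqref{sum} and Lemma \ref{Ltest}, for large $k$,
\begin{equation}\label{up}
\max_{{\cal P}}E\circ\psi\le km_0+Ck^{-1/2},\qquad \max_{\partial{\cal P}}E\circ\psi\le km_0+Ck\d_*^{3/2}.
\end{equation}
Indeed, at boundary points with $\d>\d_*$ the energy is at most $km_0+Ck^{-1/2}-\kappa$.

We fix $k$ and choose the remaining parameters in order. First take $r>0$ so small that, if $\omega\in X$, $\d\le r$ and $|y_i-\omega_i|\le r$ for all $i$, then $|y_i-y_j|>2\pi\d$ for $i\ne j$ and $\vi_{y_i,\d}$ is supported in the cone over $V_i$.

Next take $\tau>0$ so small that Proposition \ref{Plow} applies and the following holds:
\begin{itemize}
\item[$(*)$] if $y\in Y$, $t\in[\frac12,2]^k$, $0<\d\le1/k$ and $\omega\in X$ satisfy $D(\psi,\omega)\le\tau$ and $M_i(\psi,\omega)=1$ for all $i$, then $\d<r$ and, after relabelling $y$, $|y_i-\omega_i|<r$ for all $i$.
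\end{itemize}
This is possible. Since $\psi\ge\frac12\vi_{y_i,\d}$, the condition $D\to0$ forces $\d\to0$ and drives each $y_i$ to a point of $\omega$. Every point of $\omega$ is reached, because all $M_i$ equal $1$.

Take $\gamma_k>0$ with $E\ge km_0+4\gamma_k$ on ${\cal S}_\tau$. For $y=\omega$, $t=(1,\dots,1)$ and $\d\le r$, the spread $D(\psi,\omega)$ is a continuous function $d(\d)$. We have $d(0^+)=0$, and $d(r)>\tau$ by $(*)$. Finally, choose $\d_*<r$ with $d(\d_*)<\tau$ and $Ck\d_*^{3/2}\le\gamma_k$. In particular $\psi(\partial{\cal P})$ does not meet ${\cal S}_\tau$.

\medskip\noindent\underline{Intersection}. We claim that $g({\cal P})$ meets ${\cal S}_\tau$ for every continuous $g:{\cal P}\to H$ equal to $\psi$ on $\partial{\cal P}$. The expression
$$
T_g(\xi,\omega)=\big((M_i-1)_i,\ (\beta_i)_i,\ D-\tau\big)(g(\xi),\omega)
$$
is $\Gamma$-equivariant in $\omega$. So it is a section, over ${\cal P}\times X/\Gamma$, of a vector bundle of rank $Nk+1=\dim(P\times X)$. It has no zeros on the boundary. Its number of zeros modulo $2$, counted after a transversal approximation, is therefore the same as for $T_\psi$, by linear homotopy between $g$ and $\psi$.

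By $(*)$, the zeros of $T_\psi$ lie in the region where $\d<r$ and $|y_i-\omega_i|<r$. On the closure of this region, by rotational symmetry,
$$
M_i=t_i^{2^*},\qquad \beta_i=c(\d)\,t_i^{2^*}\big(y_i-(y_i\cdot\omega_i)\omega_i\big),\qquad c(\d)>0 .
$$
So the first $Nk$ components of $T_\psi$ vanish exactly when $t=(1,\dots,1)$ and $y=\omega$. For each $\d$ this is a single transversal zero in the quotient. Along the resulting segment, the last component $d(\d)-\tau$ is negative at $\d_*$ and positive at $r$. We can thus deform that component linearly into $\d-(\d_*+r)/2$ without creating zeros on the boundary of the region. The count is $1$, which proves the claim.

\medskip\noindent\underline{Conclusion}. On ${\cal S}_\tau$ we have $\int(u^+)^{2^*}=kS^{N/2}$. Hence, for $\eta$-close $f$,
$$
E_f(u)\ge\Big(\frac12-\frac\eta{a_0}\Big)\|u\|^2-\Big(\frac1{2^*}+\eta\Big)kS^{N/2}\qquad\forall u\in{\cal S}_\tau .
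$$
For small $\eta$ it follows that $E_f\ge km_0+3\gamma_k$ on ${\cal S}_\tau$. By \eqref{up}, we can also require $E_f\circ\psi\le km_0+2\gamma_k$ on $\partial{\cal P}$ and $E_f\circ\psi\le km_0+C_0k^{-1/2}$ on ${\cal P}$. So the level $c=\inf_g\max_{\cal P}E_f\circ g$ lies in the stated range and exceeds the boundary values. The general minimax principle \cite[Theorem 2.8]{W} gives a $(PS)_c$-sequence.
\qed

\subsection{Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3} for $N\ge4$}

Choose powers of two $k_1<k_2<\dots$ such that the intervals $J_i=[\gamma_{k_i},C_0k_i^{-1/2}]$ are pairwise disjoint and contained in $(0,m_0)$. Take $f=f_0$. Proposition \ref{Plink}, Lemma \ref{Lsplit} and Proposition \ref{PPS} give critical points $u_i$ with $E(u_i)\in J_i+m_0\Z$. Their energies are nonzero and distinct, which proves Theorem \ref{T1}.

Now fix $n$. The sets $m_0\Z$, $J_1+m_0\Z,\dots,J_n+m_0\Z$ are at positive distance from one another. Using Corollary \ref{CPS} in place of Proposition \ref{PPS}, we find $\eta\in(0,1)$ and $\Lambda>0$ such that
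\begin{itemize}
\item[$(**)$] for every $\eta$-close $f$, the functional $E_f$ has at least $n$ nonzero critical points of norm at most $\Lambda$.
\end{itemize}
For small $\sigma\ne0$ and $\mu\in[\eta,1]$, apply $(**)$ to $f_{\sigma,\mu}$. By Proposition \ref{Pbound}, these critical points do not exceed $M_\sigma$. So, with $p=2^*+\sigma$, they solve
\begin{equation}\label{mix}
-\Delta v+a(x)v=\mu v^{p-1}+(1-\mu)v^{2^*-1}.
\end{equation}
The case $\mu=1$ proves Theorem \ref{T2}.

If $\theta\le p<2^*$ and $\mu\le\eta$, the right-hand side of \eqref{mix} is itself $\eta$-close, and $(**)$ applies directly. Given $\e>0$, define $\lambda>0$ by $\lambda^{p-2}+\e\lambda^{2^*-2}=1$. The substitution $u=\lambda v$ turns $(Q_\e)$ into \eqref{mix} with $\mu=\lambda^{p-2}$, and $\mu\to0$ as $\e\to\infty$. The choice $\theta=p$ gives the first part of Theorem \ref{T3}. For fixed $\theta$ and $p$ close to $2^*$, the two cases cover all $\mu\in(0,1)$, which gives the second part.
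\qed

\section{Existence of a bound state solution for $N=3$}

For $N=3$ the kernel $K$ is bounded, and the proof of Proposition \ref{Plow} breaks down. We use instead the strong attraction between bubbles. In this section $f=f_\sigma$ and $m=m_\sigma$, with $|\sigma|$ small, possibly zero.

Let ${\cal N}=\{u\ne0:E_f'(u)[u]=0\}$ be the Nehari manifold. Every nonnegative $u\ne0$ has a unique positive multiple in ${\cal N}$, which depends continuously on $u$. Since $f(s)/s^{\theta-1}$ is nondecreasing and ${\cal N}$ is bounded away from $0$, we have
\begin{equation}\label{neh}
E_f(tu)\le E_f(u)-c\int_1^t(s^{\theta-1}-s)\,ds\qquad\forall u\in{\cal N},\ t\ge0 .
\end{equation}

\subsection{Energy estimates}

\begin{lemma}\label{Lfam}
There is an integer $k$ with the following property. For small $|\sigma|$ there exist nonnegative functions $\phi^s_y\in{\cal N}$, continuous in $(y,s)\in\Sp\times[0,\infty)$, such that:
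\begin{itemize}
\item[$a)$] $\sup\{E_f(t_1\phi^0_{y_1}\oplus\dots\oplus t_k\phi^0_{y_k}):\ t_i\ge0,\ y_i\in\Sp\}<km$;
\item[$b)$] $E_f(\phi^s_y)\le m(1+\frac1{4k})$ for all $y$ and $s$;
\item[$c)$] $E_f(\phi^s_y)\to m$ and $\nu_{\phi^s_y}\to[y]$ as $s\to\infty$, uniformly in $y$.
\end{itemize}
\end{lemma}

\proof
We first find $d_0>0$ such that, for small $\d$,
\begin{equation}\label{pair}
E(t\vi_{y,\d}\oplus t'\vi_{y',\d})\le2m_0-\d\qquad\mbox{if }t,t'\ge0,\quad d:=R|y-y'|\le d_0 .
\end{equation}
By Lemma \ref{Ltest} we may assume $t,t'\in[\frac12,2]$ and $\d\le d\le\frac12$. Consider the ball of radius $d/8$ around the midpoint of $Ry$ and $Ry'$. There both functions are comparable to $\d^{1/2}/d$. Their derivatives in the direction $y'-y$ have opposite signs and are comparable in size to $\d^{1/2}/d^2$. So the first integral in \eqref{sum} is at least $c\,\d/d$, and the energy is at most $2m_0+C\d-c\,\d/d$. This proves \eqref{pair}.

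Given $k$ points of $\Sp$, remove pairs with $d\le d_0$ as long as possible. At most $n_0=n_0(d_0,R)$ points remain. By \eqref{sum} and \eqref{pair},
$$
E(t_1\vi_{y_1,\d}\oplus\dots\oplus t_k\vi_{y_k,\d})\le km_0-\tfrac12(k-n_0)\d+Cn_0\d .
$$
We fix $k$ so that the right-hand side is less than $km_0$. Then we fix $\d$ so small that $C\d\le m_0/(8k)$ in Lemma \ref{Ltest} $a)$.

We describe $\phi^s_y$ up to the positive factor that puts it on ${\cal N}$, starting from $\phi^0_y=\vi_{y,\d}$. As $\sigma\to0$, we have $m\to m_0$ and $E_f\to E$ uniformly on compact sets. Moreover $E_f(t\vi_{y,\d})\le Ct^2-ct^\theta$ for $t\ge1$. So $a)$ holds.

If $\sigma\ge0$, take $\phi_y^s=\vi_{y,\d e^{-s}}$. Then $b)$ follows from Lemma \ref{Ltest} $a)$, because $f$ is $\eta$-close with small $\eta$. As $s\to\infty$, $E_f(t\vi_{y,\d e^{-s}})$ tends to $S^{3/2}(t^2/2-L_\sigma t^6/6)$, locally uniformly in $t$. This gives $c)$.

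If $\sigma<0$, write $\vi_{y,\d}=v_0(\cdot-Ry)$. For small $\sigma$, the maximal energy along the ray of any translate of $v_0$ is below $m(1+\frac1{5k})$, even with the potential $|a|_\infty$. On the radial Nehari manifold of the limit problem the Palais--Smale condition holds \cite{St}, and the minimizer $w$ is the only critical point. Following the gradient flow and taking positive parts, we get a compact path of nonnegative radial functions $v$ from $v_0$ to $w$, along which the limit functional obeys the same bound.

Let $\chi$ be a cut-off that vanishes on $B_{R-1}(0)$ and equals $1$ outside $B_R(0)$. Fix a large $R'$. We first move the center of $v_0$ from $Ry$ to $R'y$. Then we follow the path $\chi\,v(\cdot-R'y)$. Finally we take $\chi\,w(\cdot-R''y)$ and let $R''$ increase from $R'$ to infinity. If $R'$ is large enough, $b)$ and $c)$ follow from $a\to a_\infty$.
\qed

\subsection{Proof of Theorems \ref{T1} and \ref{T2} for $N=3$}

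It is enough to find a nonzero critical point of $E_f$ with energy at most $(k+1)m$. For $\sigma\le0$ it solves $(P_{6+\sigma})$. For small $\sigma>0$ it does so by Proposition \ref{Pbound}, since $k$ does not depend on $\sigma$.

Suppose that no such point exists. By Lemma \ref{Lsplit}, every $(PS)_c$-sequence with $c\le(k+1)m$ is then weakly null, and Proposition \ref{PPS} applies to it.

We use homology with coefficients in $\Z_2$, and the flow of $-\D E_f/(1+\|\D E_f\|)$. Recall that, if $Z\subset W$ are open and forward invariant and every trajectory from $W$ enters $Z$, then $H_*(W,Z)=0$. Put
$$
E_f^c=\{E_f<c\},\qquad W_j=E_f^{(j+1/2)m}\quad(-1\le j\le k).
$$
In particular, for $1\le j\le k$,
\begin{equation}\label{gap}
H_*(E_f^c,W_{j-1})=0\qquad\mbox{if }(j-\tfrac12)m\le c<jm .
\end{equation}

Let $P_j$ be the space of unordered $j$-tuples of points of $\overline{B_T(0)}\subset\R^3$, with repetitions allowed. Let $\partial P_j$ consist of the tuples having a point of norm $T$. The pair $(P_j,\partial P_j)$ is triangulable, and $P_j\setminus\partial P_j$ is a $3j$-manifold outside a set of codimension $3$. So the pair has a fundamental class modulo $2$. Define
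$$
\Psi^s_j(z)=|z_1|\phi^s_{\hat z_1}\oplus\dots\oplus|z_j|\phi^s_{\hat z_j},\qquad\Psi_0^s=0 .
$$
By \eqref{sum}, \eqref{neh} and Lemma \ref{Lfam} $b)$, for large $T$ this maps $(P_j,\partial P_j)$ into $(W_j,W_{-1})$, for all $s$ and all $j\le k$. The image of the fundamental class is an element
$$
\alpha_j\in H_{3j}(W_j,W_{j-1}),
$$
which does not depend on $s$.

Lemma \ref{Lfam} $a)$ and \eqref{gap} give $\alpha_k=0$. On the other hand $\alpha_0\ne0$. Otherwise a path in $W_0$ would join $0$ to $W_{-1}$, and the mountain pass lemma would give a $(PS)$-sequence at a level in $(0,m/2)$. We reach a contradiction by proving that
\begin{equation}\label{ind}
\alpha_j=0\ \Longrightarrow\ \alpha_{j-1}=0\qquad(1\le j\le k).
\end{equation}

\noindent\underline{Localization}. The set $\Sigma_j$ of measures $[y_1]+\dots+[y_j]$ is the $j$-th symmetric power of the $2$-sphere, that is, $\mathbb{CP}^j$. So, for some $r>0$, there is a retraction $\pi$ onto $\Sigma_j$ from its $2r$-neighbourhood in the space of measures. Put ${\cal U}_r=\{u:\dist(\nu_u,\Sigma_j)<r\}$.

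By Proposition \ref{PPS}, $\|\D E_f\|$ is bounded away from $0$ on $\{|E_f-jm|\le m/2\}\setminus{\cal U}_r$. The set ${\cal U}_{2r}\cap W_j$ is bounded, and $u\mapsto\nu_u$ is Lipschitz on bounded sets. Hence, for every small $\tau\in(0,m/4)$, a trajectory that starts in ${\cal U}_r\cap E_f^{jm+\tau}$ can leave ${\cal U}_{2r}$ only after entering $L:=E_f^{jm-\tau}$.

Let $Z$ be the forward orbit of $L\cup({\cal U}_r\cap E_f^{jm+\tau})$. It is open and contained in $L\cup{\cal U}_{2r}$. Every trajectory from $W_j$ enters $Z$, because one that avoids $L$ contains a $(PS)_{jm}$-sequence. By \eqref{gap} and excision,
\begin{equation}\label{iso}
H_*(W_j,W_{j-1})\cong H_*(W_j,L)\cong H_*(Z,L)\cong H_*(Z\cap{\cal U}_{2r},L\cap{\cal U}_{2r}).
\end{equation}
The measures charging $e_1$ form a hyperplane of $\mathbb{CP}^j$. Let $o\in H^2(\Sigma_j)$ be its Poincar\'e dual. Pulling $o$ back by $u\mapsto\pi(\nu_u)$ and taking cap products in the last group of \eqref{iso}, we obtain a linear map
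$$
\Theta:H_{3j}(W_j,W_{j-1})\longrightarrow H_{3j-2}(W_j,W_{j-1}).
$$

\noindent\underline{Computation of $\Theta\alpha_j$}. Suppose that $s\to\infty$ and $E_f(\Psi^s_j(z))\ge jm-o(1)$. By \eqref{sum}, \eqref{neh} and Lemma \ref{Lfam} $c)$, we have $|z_i|\to1$ and $F(\Psi^s_j(z))-\sum_iF(\phi^s_{\hat z_i})\to0$ in $L^1$. So the measure of $\Psi^s_j(z)$ differs by $o(1)$ from $\varpi(z):=\sum_i[\hat z_i]$. Note also that, if two directions $\hat z_i$ coincide, then $\Psi_j^s(z)\in W_{j-1}$.

We can therefore fix $\tau$ small, and then $s$ large, so that $\Psi=\Psi^s_j$ has the following properties. First, $\Psi(P_j)\subset E_f^{jm+\tau}$. Second, on the open set ${\cal O}=\{E_f\circ\Psi>jm-2\tau\}$ we have $0<|z_i|<T$, the directions $\hat z_i$ are distinct, and $\nu_{\Psi(z)}$ is within distance $r$ of $\varpi(z)$.

Thus $\Psi(P_j)\subset Z$, the set ${\cal O}$ is a manifold, and $z\mapsto\pi(\nu_{\Psi(z)})$ is homotopic on ${\cal O}$ to the submersion $\varpi$. Let ${\cal C}=\{E_f\circ\Psi\ge jm-\tau\}$, a compact subset of ${\cal O}$. Under \eqref{iso}, $\alpha_j$ is the image by $\Psi$ of the fundamental class of $({\cal O},{\cal O}\setminus{\cal C})$. By naturality of the cap product and transversality, $\Theta\alpha_j$ is the image of the fundamental class of $({\cal O}',{\cal O}'\setminus{\cal C})$, where
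$$
{\cal O}'=\{z\in{\cal O}:\ \hat z_i=e_1\ \mbox{ for some }i\}.
$$

Let $\iota:[0,T]\times P_{j-1}\to P_j$ add the point $te_1$ to a tuple. It maps $\iota^{-1}({\cal O})$ homeomorphically onto ${\cal O}'$. Hence $\Theta\alpha_j$ is also the image by $\Psi\circ\iota$ of the fundamental class of $[0,T]\times P_{j-1}$. On $\{0\}\times P_{j-1}$ this map equals $\Psi^s_{j-1}$, and it sends the rest of the boundary into $W_{-1}$. So the connecting homomorphism of the triple $(W_j,W_{j-1},W_{j-2})$ satisfies
$$
\partial\,\Theta\alpha_j=\alpha_{j-1}.
$$
This proves \eqref{ind} and completes the proof.
\qed

{\small
\begin{thebibliography}{99}

\bibitem{AF} C.O. Alves, L.R. de Freitas, Existence of a positive solution for a class of elliptic problems in exterior domains involving critical growth, {\em Milan J. Math.} 85 (2017), 309--330.

\bibitem{BB} A. Bahri, H. Brezis, Non-linear elliptic equations on Riemannian manifolds with the Sobolev critical exponent, in {\em Topics in Geometry}, Birkh\"auser, 1996, 1--100.

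\bibitem{BaC} A. Bahri, J.-M. Coron, On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain, {\em Comm. Pure Appl. Math.} 41 (1988), 253--294.

\bibitem{BLi} A. Bahri, Y.Y. Li, On a min-max procedure for the existence of a positive solution for certain scalar field equations in $\R^N$, {\em Rev. Mat. Iberoamericana} 6 (1990), 1--15.

\bibitem{BL} A. Bahri, P.-L. Lions, On the existence of a positive solution of semilinear elliptic equations in unbounded domains, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 14 (1997), 365--413.

\bibitem{BC} V. Benci, G. Cerami, Positive solutions of some nonlinear elliptic problems in exterior domains, {\em Arch. Rational Mech. Anal.} 99 (1987), 283--300.

\bibitem{BC90} V. Benci, G. Cerami, Existence of positive solutions of the equation $-\Delta u+a(x)u=u^{(N+2)/(N-2)}$ in $\R^N$, {\em J. Funct. Anal.} 88 (1990), 90--117.

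\bibitem{BCNW} A. Boscaggin, F. Colasuonno, B. Noris, T. Weth, Multiplicity and symmetry breaking for supercritical elliptic problems in exterior domains, arXiv:2309.03029.

\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, {\em Comm. Pure Appl. Math.} 42 (1989), 271--297.

\bibitem{CM} H. Chen, L. Ma, Positive solutions of Yamabe-type equations with general potentials, arXiv:2610.34417.

\bibitem{DS02} G. Devillanova, S. Solimini, Concentration estimates and multiple solutions to elliptic problems at critical growth, {\em Adv. Differential Equations} 7 (2002), 1257--1280.

\bibitem{DS12} G. Devillanova, S. Solimini, Min-max solutions to some scalar field equations, {\em Adv. Nonlinear Stud.} 12 (2012), 173--186.

\bibitem{EL} M.J. Esteban, P.-L. Lions, Existence and non-existence results for semilinear elliptic problems in unbounded domains, {\em Proc. Roy. Soc. Edinburgh Sect. A} 93 (1982), 1--14.

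\bibitem{G} P. G\'erard, Description du d\'efaut de compacit\'e de l'injection de Sobolev, {\em ESAIM Control Optim. Calc. Var.} 3 (1998), 213--233.

\bibitem{JLM} L. Jia, X. Li, S. Ma, Existence of positive solutions for Kirchhoff type problems with critical exponent in exterior domains, arXiv:2407.06735.

\bibitem{K} M.K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, {\em Arch. Rational Mech. Anal.} 105 (1989), 243--266.

\bibitem{LM} S. Lancelotti, R. Molle, Positive solutions for autonomous and non-autonomous nonlinear critical elliptic problems in exterior domains, arXiv:1806.09890.

\bibitem{L} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, part 1, {\em Rev. Mat. Iberoamericana} 1 (1985), 145--201.

\bibitem{P} D. Passaseo, Some sufficient conditions for the existence of positive solutions to the equation $-\Delta u+a(x)u=u^{2^*-1}$ in bounded domains, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 13 (1996), 185--227.

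\bibitem{RRY} T. Rana, M. Ruzhansky, Z. Yang, Topological effects on bubbling in the critical Dirichlet problem on hyperbolic domains: $3\le N\le5$, arXiv:2608.19356.

\bibitem{So} S. Solimini, A note on compactness-type properties with respect to Lorentz norms of bounded subsets of a Sobolev space, {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 12 (1995), 319--337.

\bibitem{St} W.A. Strauss, Existence of solitary waves in higher dimensions, {\em Comm. Math. Phys.} 55 (1977), 149--162.

\bibitem{W} M. Willem, {\em Minimax Theorems}, Birkh\"auser, 1996.

\bibitem{Z} X. Zhang, Infinitely many positive solutions of a nonlinear Schr\"odinger equation without symmetry, arXiv:2612.31024.

\bibitem{Neu} Infinitely many positive solutions to the critical Neumann problem by minimax principle, preprint, arXiv:2612.40187.

\end{thebibliography}
}

\end{document}
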